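\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\on{\operatorname}
\newcommand{\A}{\mathcal A}\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}\newcommand{\N}{\mathcal N}\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}\newcommand{\G}{\mathbf G}\newcommand{\Su}{\mathbf S}
\newcommand{\id}{\on{id}}\newcommand{\fib}{\on{fib}}\newcommand{\cof}{\on{cof}}
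\newcommand{\HH}{\on{HH}}\newcommand{\Mor}{\on{Mor}}\newcommand{\CY}{\on{CY}}
\newcommand{\Mod}{\on{RMod}}\newcommand{\asm}{\on{asm}}\newcommand{\pr}{\on{pr}}
\newcommand{\tr}{\mathfrak t}\newcommand{\hrel}{h_{\mathrm{rel}}}\newcommand{\hloc}{h_{\mathrm{loc}}}
\DeclareMathOperator*{\colim}{colim}

\title{A local-to-global principle for Calabi--Yau structures\\ on perverse schobers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the global sections of a perverse schober on a marked surface to be relative Calabi--Yau. The singularities and the base $\mathbb E_\infty$-ring spectrum are arbitrary, and the condition covers left, right, weak and strong structures. When every boundary component is marked, we determine the whole space of Calabi--Yau structures. We also find exactly for which surfaces without marked points the criterion remains valid. As an application, we decide which relative Ginzburg algebras of surfaces are Calabi--Yau in even dimensions.
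\end{abstract}

\tableofcontents

\section{Introduction}

An orientation of a compact manifold can be given either as a fundamental class inducing Poincar\'e duality or as a compatible family of local orientations. The relative Calabi--Yau structures of Brav--Dyckerhoff \cite{BD19} are noncommutative fundamental classes, and their gluing property leads from local data to a global structure. Local-to-global constructions of this kind are known for topological Fukaya categories \cite{BD19} and for categories of microlocal and constructible sheaves \cite{ST16,KL24,CL26}.

For perverse schobers \cite{KS14,Chr22} on surfaces, Christ \cite[Thm.~5.7]{Chr23} shows that compatible Calabi--Yau structures at the vertices of a spanning graph glue. He deduces that the global sections of a schober \emph{without singularities} are relative Calabi--Yau \emph{if} its generic stalk has a monodromy invariant Calabi--Yau structure \cite[Thm.~5.8]{Chr23}.

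This paper goes in the opposite direction. We show how to extract local structures from an arbitrary global one. This is not formal, since Hochschild homology does not commute with the limit defining the global sections. The outcome is a version of Christ's theorem which allows singularities and is an equivalence.

\subsection{The criterion}

Fix an $\mathbb E_\infty$-ring spectrum $R$. Let $\Su$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial\Su$ be a finite set of marked points, possibly empty. Let $\F$ be an $R$-linear perverse schober parametrized by a spanning ribbon graph $\G$, with generic stalk $\N$ and set of singularities $P$. At $s\in P$ it is given by a spherical functor. After transport along a path to a base point, this is a functor $F_s\colon\V_s\to\N$.

We treat two cases. In the \emph{left case}, $\N$ and the $\V_s$ are smooth, and $\Gamma$ denotes the global sections of $\F$. In the \emph{right case}, they are proper, and $\Gamma$ denotes the dualizable global sections. Evaluation at the external edges defines the boundary functor
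\[ B\colon\Gamma\longrightarrow\N_\partial=\prod_{e\text{ external}}\F(e)\,.\]
By a Calabi--Yau structure on a functor we mean a left structure on its left adjoint in the left case, and a right structure on the functor itself in the right case. We require the class induced on the target to be non-degenerate. For $B$ this is automatic unless $\Su$ is the disc with one marked point, see Remark~\ref{rem:boundary}. All results hold both for strong ($S^1$-invariant) and for weak structures.

\begin{introthm}\label{thm:A}
Suppose that $M\neq\emptyset$, or that we are in the left case and $\chi(\Su)<0$. Then $B$ admits an $n$-Calabi--Yau structure if and only if $\N$ admits an $(n-1)$-Calabi--Yau structure $\eta$ such that
\begin{enumerate}[(a)]
\item the monodromy action of $\pi_1(\Su\setminus P)$ fixes the homotopy class of $\eta$, and
\item for each $s\in P$, the functor $F_s$ admits an $n$-Calabi--Yau structure with boundary $\eta$.
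\end{enumerate}
On every surface excluded by the hypothesis, the ``only if'' part fails for some $\F$.
\end{introthm}

For $P=\emptyset$, the ``if'' part is \cite[Thm.~5.8]{Chr23}. For general $P$ it also rests on Christ's gluing theorems, and the main content of Theorem~\ref{thm:A} is the converse. By \cite[Ex.~4.35]{Chr23}, a schober is not determined by its monodromy together with the abstract equivalence classes of its spherical functors. Condition (b) avoids this difficulty, as it regards all $F_s$ as functors to the same stalk.

If $F_s$ is conservative, then (b) reduces to the vanishing of the class which $\eta$ induces on $\V_s$, see Corollary~\ref{cor:cons}. Different criteria for spherical functors to be weakly right Calabi--Yau appear in \cite[Thm.~2.20]{KPS17} and \cite[Prop.~5.9]{Chr23}.

\subsection{The space of Calabi--Yau structures}

Let $\CY^n(B)$ be the space of $n$-Calabi--Yau structures on $B$. Let $\CY^n_{\mathrm{loc}}(\F)$ be the space of compatible families of such structures at the vertices, see Definition~\ref{def:loc}. Gluing defines the assembly map
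\[\asm\colon\CY^n_{\mathrm{loc}}(\F)\longrightarrow\CY^n(B)\,.\]

\begin{introthm}\label{thm:B}~
\begin{enumerate}[(i)]
\item If $M\neq\emptyset$, then $\asm$ admits a retraction.
\item If every boundary component contains a marked point, then $\asm$ is an equivalence.
\item If $M=\emptyset$ and $\chi(\Su)<0$, then in the left case $\asm$ admits a retraction.
\end{enumerate}
\end{introthm}

With an unmarked boundary component there can be global structures which are not local, see Example~\ref{ex:nonlocal}. We do not classify those.

Part (i) is proven by restricting a global structure to thimbles. Part (ii) uses the description of induction functors by trajectories. This description is due to Christ \cite{Chr25} for graphs without $1$-valent vertices, and we derive the variant we need from a linear form of W\"arn's zigzag construction \cite{War24}. A precursor of the underlying homology computation is \cite{Dyc17}. For part (iii), we decompose Hochschild homology over the conjugacy classes of $\pi_1(\Su)$, following the classical case of group rings \cite{Bur85}. We then show that the identity component of a non-degenerate class is non-degenerate. An ingredient is a local formula for the relative inverse dualizing bimodule which needs no Calabi--Yau assumption, see Proposition~\ref{prop:nu}.

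\subsection{Relative Ginzburg algebras}

Let $n\geq4$ be even and let $\G$ be an $n$-valent spanning graph of a surface with $M\neq\emptyset$. The graph is called orientable if its edges can be oriented so that incoming and outgoing halfedges alternate at every vertex. Consider the schober $\F_\G(R)$ of \cite[\S6.3]{Chr23}, which over a field describes the relative Ginzburg algebra of $\G$. For orientable $\G$, Christ constructs a left structure over a field and a weak right structure over any $R$ \cite[Thms.~6.9, 6.10]{Chr23}.

\begin{introthm}\label{thm:C}
In both the left and the right case, the boundary functor of $\F_\G(R)$ admits a strong $n$-Calabi--Yau structure if $\G$ is orientable or $2=0$ in $\pi_0R$. Otherwise it does not even admit a weak one.
\end{introthm}

\subsection{Notation}

We follow the conventions of \cite{Chr23}. Categories are dualizable objects of the $\infty$-category $\on{LinCat}_R$ of presentable $R$-linear $\infty$-categories. Functors between them are $R$-linear, and in particular preserve colimits. Left and right adjoints are written $F^L$ and $F^R$. A left adjoint of a linear functor is linear, because $\Mod_R$ is rigid.

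\section{Relative Calabi--Yau structures}

In this section we set up a notation covering left and right structures at once. We then discuss restriction to subcategories, spherical functors and pullbacks.

\subsection{Left and right structures}

We use the following dictionary, where $\on{Tr}(X)\in\Mod_R$ is the trace of an endofunctor $X$.
\begin{center}
\begin{tabular}{l|l|l}
&left case&right case\\\hline
$\C$ is \emph{finite}&$\C$ is smooth&$\C$ is proper\\
$B$ is \emph{admissible}&$B^\dagger=B^L$ exists&$B^\dagger=B^R$ is linear\\
$\tr(X)$&$\on{Tr}(X)$&$\on{Tr}(X)^*$\\
$\nu_\C$, for finite $\C$&$\id_\C^!$&$\id_\C^*$
\end{tabular}
\end{center}
For finite $\C$ we have $\tr(X)\simeq\Mor(\nu_\C,X)$ in the left case and $\tr(X)\simeq\Mor(X,\nu_\C)$ in the right case \cite[Lem.~2.29]{Chr23}.

Let $\K$ be the $\infty$-category of categories and admissible functors. In the left case it is opposite to $\on{LinCat}_R^{\mathrm{dual}}$, and its limits are computed in $\on{LinCat}_R$. In the right case it is $\on{LinCat}_R^{\mathrm{dual}}$, and its pullbacks are full subcategories of those in $\on{LinCat}_R$ \cite[Prop.~1.87]{Efi24}.

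For $B\colon\D\to\C$ in $\K$ and an endofunctor $X$ of $\D$, the unit and counit give maps
\[\tr(\id_\C)\to\tr(BB^\dagger)\qquad\text{and}\qquad\tr(BXB^\dagger)\simeq\tr(XB^\dagger B)\to\tr(X)\,.\]
Put $h(\C)=\tr(\id_\C)$, and let $h(B)\colon h(\C)\to h(\D)$ be the composite of these maps for $X=\id$. This defines a functor
\[h\colon\K^{\mathrm{op}}\to\on{Fun}(BS^1,\Mod_R)\,,\]
namely Hochschild homology or its dual. It takes finite products to direct sums and is \emph{additive}: a cofiber sequence $B'\to B\to B''$ of admissible functors gives $h(B)\simeq h(B')+h(B'')$. Moreover, $\HH$ is symmetric monoidal and preserves filtered colimits in $\on{LinCat}_R^{\mathrm{dual}}$. See \cite{HSS17,Efi24} for these facts and for the functoriality of traces.

We fix either the weak or the strong setting. A \emph{class of degree $d$} in a module $W$ with $S^1$-action is a map $R[d]\to W$ in the weak setting, and a map $R[d]\to W^{S^1}$ in the strong setting.

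Let $B\colon\D\to\C$ be an admissible functor between finite categories. Define
\[\hrel(B)=\fib h(B)\,,\qquad f_B(X)=\fib\big(\tr(BXB^\dagger)\to\tr(X)\big)\,.\]
Thus $\hrel(B)[1]$ is the relative (dual) Hochschild homology. There is an evident map $\hrel(B)\to f_B(\id)$. By adjunction,
\begin{align*}
f_B(X)&\simeq\Mor(\nu_B,X)\,,&\nu_B&=\cof(\nu_\D\to B^L\nu_\C B)&&\text{in the left case,}\\
f_B(X)&\simeq\Mor(X,\nu_B)\,,&\nu_B&=\fib(B^R\nu_\C B\to\nu_\D)&&\text{in the right case.}
\end{align*}
A class $\sigma$ of degree $n-1$ in $\hrel(B)$ therefore defines a map $\phi_\sigma\colon\nu_B[n-1]\to\id_\D$, respectively $\phi_\sigma\colon\id_\D[n-1]\to\nu_B$. Its image $\partial\sigma$ in $h(\C)$, called the \emph{boundary}, similarly defines a map $\phi_{\partial\sigma}$ between shifts of $\nu_\C$ and $\id_\C$.

\begin{definition}\label{def:CY}
A class $\eta$ of degree $n-1$ in $h(\C)$ is an $(n-1)$-Calabi--Yau structure if $\phi_\eta$ is an equivalence. A class $\sigma$ of degree $n-1$ in $\hrel(B)$ is an $n$-Calabi--Yau structure if $\phi_\sigma$ and $\phi_{\partial\sigma}$ are equivalences. The latter classes form a union of components $\CY^n(B)$ of the space of all classes.
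\end{definition}

In \cite[\S\S3.1, 3.2]{Chr23} one asks for a morphism of cofiber sequences to be invertible. Two of its three components are $\phi_\sigma$ and $B^\dagger\phi_{\partial\sigma}B$. Definition~\ref{def:CY} is thus that condition together with the non-degeneracy of the boundary.

\subsection{Restriction and spherical functors}

The next lemma is a relative form of a familiar fact: right structures pass to full subcategories, and left structures pass to localizations.

\begin{lemma}\label{lem:res}
Let $B\colon\D\to\C$ and $B'\colon\D'\to\C'$ be admissible functors between finite categories. Let $\kappa\colon\D'\to\D$ and $\lambda\colon\C'\to\C$ be admissible and fully faithful, with $B\kappa\simeq\lambda B'$. Then $\hrel(B)\to\hrel(B')$ preserves Calabi--Yau structures.
\end{lemma}

\begin{proof}
For an endofunctor $X$ of $\D'$ we have $B\kappa X\kappa^\dagger B^\dagger\simeq\lambda B'XB'^\dagger\lambda^\dagger$. The maps $\tr(\kappa X\kappa^\dagger)\to\tr(X)$ and $\tr(\lambda Y\lambda^\dagger)\to\tr(Y)$ are equivalences, since $\kappa^\dagger\kappa\simeq\id$ and $\lambda^\dagger\lambda\simeq\id$. By functoriality of the trace they induce a natural equivalence
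\[f_B(\kappa X\kappa^\dagger)\simeq f_{B'}(X)\,.\]
Hence $\nu_{B'}\simeq\kappa^\dagger\nu_B\kappa$. Let $\sigma'$ be the image of a class $\sigma$. Again by functoriality, the map $f_B(\id)\to f_B(\kappa\kappa^\dagger)\simeq f_{B'}(\id)$ sends $\phi_\sigma$ to $\phi_{\sigma'}$. This says that $\phi_{\sigma'}\simeq\kappa^\dagger\phi_\sigma\kappa$. In the same way $\phi_{\partial\sigma'}\simeq\lambda^\dagger\phi_{\partial\sigma}\lambda$.
\end{proof}

A spherical functor $B$ has all iterated adjoints, and the maps
\begin{equation}\label{eq:sph}
B^LBB^R\to B^L\oplus B^R\,,\qquad B^L\oplus B^R\to B^RBB^L
\end{equation}
given by the counits and by the units are equivalences. This restates that the twists identify the two adjoints, see \cite[Thm.~5.1]{AL17}, \cite[Cor.~2.5.16]{DKSS21} and \cite[\S2]{Chr20}.

\begin{lemma}\label{lem:mate}
Let $B\colon\D\to\C$ be a spherical functor between finite categories. In the left case, the map $\nu_\C B\to B\nu_B$ adjoint to $B^L\nu_\C B\to\nu_B$ is an equivalence. In the right case, so is the analogous map $B\nu_B\to\nu_\C B$. Under these equivalences $B\phi_\sigma\simeq\phi_{\partial\sigma}B$ for every class $\sigma$.
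\end{lemma}

\begin{proof}
In the left case, apply $\Mor(-,Y)$ for a functor $Y\colon\D\to\C$. We obtain $f_B(B^RY)\to\tr(YB^L)$. By cyclicity of the trace, this is the map
\[\fib\big(\tr(B^LBB^RY)\to\tr(B^RY)\big)\longrightarrow\tr(B^LY)\]
induced by the counits. It is an equivalence by \eqref{eq:sph}. In the right case, $\Mor(Y,-)$ gives the map
\[\fib\big(\tr(B^RBB^LY)\to\tr(B^LY)\big)\longrightarrow\tr(B^RY)\]
induced by the units, which is again an equivalence by \eqref{eq:sph}. The last claim holds because $\phi_\sigma$ and $\partial\sigma$ have the same image in $\tr(BB^\dagger)$.
\end{proof}

\begin{corollary}\label{cor:cons}
Let $B\colon\D\to\C$ be a conservative spherical functor between finite categories. A class in $\hrel(B)$ is a Calabi--Yau structure if and only if its boundary is one. In particular, a Calabi--Yau structure $\eta$ on $\C$ is the boundary of one on $B$ if and only if $h(B)\eta\simeq0$.\qed
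\end{corollary}

\subsection{Pullbacks}\label{sec:pb}

Let $\varrho=(\alpha,\gamma)\colon\A\to\Hc\times\C$ and $\beta\colon\E\to\Hc$ be admissible. Let $\D=\A\times_\Hc\E$ be the pullback in $\K$, with projections $j_\A,j_\E,j_\Hc$, and put $B=\gamma j_\A$. The map $h(\A)\amalg_{h(\Hc)}h(\E)\to h(\D)$ is a map under $h(\C)$. On the fibers of the maps out of $h(\C)$ it induces
\begin{equation}\label{eq:glue}
\hrel(\varrho)\times_{h(\Hc)}\hrel(\beta)\longrightarrow\hrel(B)\,.
\end{equation}

\begin{theorem}[{\cite[Cors.~3.12, 3.14, Thms.~3.15, 3.16, Rem.~3.17]{Chr23}}]\label{thm:glue}
If $\A,\E,\Hc,\C$ are finite, then so is $\D$, and \eqref{eq:glue} maps pairs of $n$-Calabi--Yau structures to $n$-Calabi--Yau structures.
\end{theorem}

In loc.~cit.\ the two boundaries in $h(\Hc)$ are opposite. We have absorbed this sign into the second class.

For the rest of this section we are in the left case. Write $i_\A,i_\E,i_\Hc$ for the left adjoints of the projections, and $X_\A=j_\A Xi_\A$ and so on. By \cite[Prop.~3.10]{Chr23}, the counits give
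\begin{equation}\label{eq:id}
\id_\D\simeq i_\A j_\A\amalg_{i_\Hc j_\Hc}i_\E j_\E\,.
\end{equation}
Composing with an endofunctor $X$ and taking traces, we find
\begin{equation}\label{eq:tr}
\tr(X)\simeq\tr(X_\A)\amalg_{\tr(X_\Hc)}\tr(X_\E)\,,\qquad f_B(X)\simeq f_\varrho(X_\A)\times_{\tr(X_\Hc)}f_\beta(X_\E)\,.
\end{equation}

\begin{proposition}\label{prop:nu}
Suppose that $\varrho$ and $\beta$ are spherical functors between smooth categories. Then
\[j_\A\nu_B\simeq\nu_\varrho j_\A\qquad\text{and}\qquad j_\E\nu_B\simeq\nu_\beta j_\E\,.\]
Under \eqref{eq:tr}, the components $\nu_\varrho\to X_\A$ and $\nu_\beta\to X_\E$ of a map $\phi\colon\nu_B\to X$ are adjoint to $j_\A\phi$ and $j_\E\phi$.
\end{proposition}

\begin{proof}
Passing to corepresenting objects in \eqref{eq:tr} shows that $\nu_B$ is the pushout of
\[i_\A\nu_\varrho j_\A\longleftarrow i_\Hc\nu_\Hc j_\Hc\longrightarrow i_\E\nu_\beta j_\E\,.\]
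By Lemma~\ref{lem:mate} we have $\alpha\nu_\varrho j_\A\simeq\nu_\Hc j_\Hc\simeq\beta\nu_\beta j_\E$. So the pair $(\nu_\varrho j_\A,\nu_\beta j_\E)$ defines an endofunctor $\nu$ of $\D$. The equivalences of Lemma~\ref{lem:mate} are adjoint to the maps inducing the two arrows above. Hence the span is the span in \eqref{eq:id} composed with $\nu$. Its pushout is therefore $\nu$, with the counits as structure maps. Both claims follow.
\end{proof}

The following is a linear version of the zigzag construction of \cite{War24}.

\begin{lemma}\label{lem:zigzag}
Put $T_\alpha=\cof(\id\to\alpha\alpha^L)$ and $T_\beta=\cof(\id\to\beta\beta^L)$. The unit $\id\to j_\A i_\A$ and the map $0\to j_\E i_\A$ are countable composites of maps with successive cofibers
\[\alpha^LT_\beta(T_\alpha T_\beta)^k\alpha\qquad\text{and}\qquad\beta^L(T_\alpha T_\beta)^k\alpha\,,\qquad k\geq0\,,\]
respectively. The same holds with $(\A,\alpha)$ and $(\E,\beta)$ exchanged.
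\end{lemma}

\begin{proof}
Consider triples $(Y,X,W)\in\A\times\Hc\times\E$ with maps $\alpha Y\leftarrow X\to\beta W$. The objects of $\D$ are the triples for which both maps are equivalences. Any triple defines a functor on $\D$ by
\begin{equation}\label{eq:corep}
Z\longmapsto\Mor(Y,j_\A Z)\times_{\Mor(X,j_\Hc Z)}\Mor(W,j_\E Z)\,.
\end{equation}
Suppose that $X\to\beta W$ is an equivalence, and let $D=\cof(X\to\alpha Y)$. Replace the triple by $(Y,\alpha Y,W')$, where $W'=W\amalg_{\beta^LX}\beta^L\alpha Y$. This does not change \eqref{eq:corep}. The map $W\to W'$ has cofiber $\beta^LD$. In the new triple the left map is an equivalence, and the right map has cofiber $\cof(D\to\beta\beta^LD)=T_\beta D$.

We can now perform the symmetric step, and continue alternately. Start with $(Y,0,0)$, for which $D=\alpha Y$. Since $\alpha$ and $\beta$ preserve colimits, the colimit of the resulting sequence of triples lies in $\D$. It corepresents $\Mor(Y,j_\A-)$, so it is $i_\A Y$. All steps are linear functors of $Y$, and the cofibers are as stated.
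\end{proof}

\section{Local Calabi--Yau structures on perverse schobers}

We recall the local form of a schober and define local Calabi--Yau structures. We then show that conditions (a) and (b) of Theorem~\ref{thm:A} characterize their existence.

\subsection{Perverse schobers and monodromy}\label{sec:mon}

A schober is a functor $\F\colon\on{Exit}(\G)\to\K$ satisfying the local conditions of \cite[Def.~4.11]{Chr23}. In both cases $\Gamma$ is its limit in $\K$. We write $j_x\colon\Gamma\to\F(x)$ for the projections. Left structures are stated in \cite{Chr23} for the right adjoint $\partial\F$ of $B$. As $B$ is spherical \cite[\S4.2]{Chr23}, its two adjoints differ by an autoequivalence of $\Gamma$, so this makes no difference.

Let $a$ be a halfedge at the vertex $v$, belonging to the edge $e$. Put $\N_a=\F(e)$ and let $\varrho_a\colon\F(v)\to\N_a$ be the structure functor. Let $a^+$ be the counterclockwise successor of $a$. Let $\tau a$ be the other halfedge of $e$, with $\tau a=a$ if $e$ is external. The boundary components of $\Su$ correspond to the cycles of the permutation $a\mapsto(\tau a)^+$. The marked components are those whose cycle contains an external halfedge.

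The functor $\varrho_v=(\varrho_a)_{a\text{ at }v}$ is spherical \cite[Prop.~5.1]{Chr23}. If $v$ has valency at least $2$, then
\begin{equation}\label{eq:local}
\varrho_a\varrho_a^L\simeq\id\,,\qquad U_a=\varrho_{a^+}\varrho_a^L\text{ is an equivalence,}\qquad\varrho_b\varrho_a^L\simeq0\text{ for }b\neq a,a^+\,.
\end{equation}
If $v$ is $1$-valent, let $U_a$ be the inverse of the cotwist $\fib(\varrho_a\varrho_a^R\to\id)$. The $U_a$ are the transport equivalences of \cite[\S4.3]{Chr23}.

The complement of the vertices in $\Su$ retracts onto a graph whose vertices are the halfedges of $\G$. Its edges are the \emph{corners} $a\to a^+$ and the \emph{crossings} $a\to\tau a$ of internal edges. We let
\begin{equation}\label{eq:mon}
\text{a corner act by }-h(U_a^{-1})\colon h(\N_a)\to h(\N_{a^+})\,,\qquad\text{a crossing act by }-1\,.
\end{equation}
This is the monodromy action of \cite[Rem.~4.32]{Chr23}. Indeed, that action is the transport shifted by a winding number, whose parity is the orientation character of the line field of $\G$. Following this line field along a corner or a crossing exchanges the directions pointing towards and away from the vertex. So the parity is that of the number of corners and crossings.

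A singular vertex of valency $m\geq2$ can be replaced by a non-singular vertex of valency $m+1$ joined to a $1$-valent singular vertex. This changes neither $\Gamma$ and $B$, nor the monodromy and the functors $F_s$, see \cite[Prop.~4.17, Lem.~4.33 and proof of Prop.~5.2]{Chr23}. \emph{We therefore assume that all singularities are $1$-valent.} We also enlarge $P$ to the set of all $1$-valent vertices, allowing $\V_s=0$. This does not affect (a) or (b).

\begin{lemma}\label{lem:vertex}
Let $a$ be a halfedge at a vertex $v\notin P$, and let $J=(\varrho_b)_{b\neq a}\colon\F(v)\to\prod_{b\neq a}\N_b$.
\begin{enumerate}[(1)]
\item The functor $J$ is conservative and has an admissible section. On each factor $\N_b$, this section is fully faithful and its composite with $\varrho_a$ is an equivalence.
\item The map $h(J)$ is an equivalence. Hence so is the map $\hrel(\varrho_v)\to h(\N_a)$.
\item If a class in $\hrel(\varrho_v)$ has boundary $(\eta_b)_b$, then the corner $a\to a^+$ maps $\eta_a$ to $\eta_{a^+}$. The class is a Calabi--Yau structure if and only if $\eta_a$ is one.
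\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the valency of $v$. By \cite[Prop.~4.10]{Chr23}, we may identify $\F(v)$ with the category of sequences $X_1\to\dots\to X_{m-1}$ in $\N$. Up to equivalences of the targets, $\varrho_a$ is then the last term, and the other $\varrho_b$ are the graded pieces $\cof(X_{i-1}\to X_i)$, where $X_0=0$. The section sends an object $X$ of the $i$-th factor to $(0\to\dots\to0\to X=\dots=X)$, with the first $X$ in position $i$. This proves (1).

The identity of $\F(v)$ has a finite filtration whose associated graded is $J$ followed by the section. So (2) follows from additivity.

For (3), the boundary is annihilated by $h(\varrho_v\varrho_a^L)$. By \eqref{eq:local} this says $\eta_a+h(U_a)\eta_{a^+}\simeq0$. In particular, all $\eta_b$ are Calabi--Yau structures if one of them is. Now apply Corollary~\ref{cor:cons}.
\end{proof}

\subsection{Local structures}

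For an internal edge $e$, let $\varrho_e\colon\F(e)\to\F(e)\times\F(e)$ be the diagonal, which is spherical and conservative. We apply Section~\ref{sec:pb} to
\begin{equation}\label{eq:AHE}
\A=\prod_v\F(v)\,,\qquad\Hc=\prod_{a\text{ internal}}\N_a\,,\qquad\E=\prod_{e\text{ internal}}\F(e)\,,\qquad\C=\N_\partial\,,
\end{equation}
with $\varrho=\prod\varrho_v$ and $\beta=\prod\varrho_e$. The pullback is $\Gamma$. Put
\[c(\F)=\colim_{x\in\on{Exit}(\G)^{\mathrm{op}}}h(\F(x))\simeq h(\A)\amalg_{h(\Hc)}h(\E)\,,\qquad\hloc(\F)=\fib\big(h(\N_\partial)\to c(\F)\big)\,.\]
We write $\asm$ both for the canonical map $c(\F)\to h(\Gamma)$ and for the induced map $\hloc(\F)\to\hrel(B)$, which is \eqref{eq:glue}. These definitions make sense for any diagram $\on{Exit}(\G)\to\K$ and are natural in it.

A class $\sigma$ in $\hloc(\F)$ has components $\sigma_x\in\hrel(\varrho_x)$ at the vertices and internal edges. We denote their boundaries by $\eta_a\in h(\N_a)$. The component at an edge $\{a,\tau a\}$ amounts to a null-homotopy of $\eta_a+\eta_{\tau a}$.

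\begin{definition}\label{def:loc}
The space $\CY^n_{\mathrm{loc}}(\F)$ consists of the classes of degree $n-1$ in $\hloc(\F)$ all of whose components are $n$-Calabi--Yau structures.
\end{definition}

By Theorem~\ref{thm:glue}, $\asm$ maps $\CY^n_{\mathrm{loc}}(\F)$ to $\CY^n(B)$.

\begin{proposition}\label{prop:loc}~
\begin{enumerate}[(1)]
\item A class $\sigma$ of degree $n-1$ in $\hloc(\F)$ lies in $\CY^n_{\mathrm{loc}}(\F)$ if and only if one of the $\eta_a$ is a Calabi--Yau structure and $\phi_{\sigma_s}$ is an equivalence for all $s\in P$.
\item The space $\CY^n_{\mathrm{loc}}(\F)$ is non-empty if and only if $\N$ has an $(n-1)$-Calabi--Yau structure satisfying (a) and (b).
\end{enumerate}
\end{proposition}

\begin{proof}
The family $(\eta_a)$ attached to any class $\sigma$ is invariant under \eqref{eq:mon}. For crossings this holds by definition, and for corners at $v\notin P$ by Lemma~\ref{lem:vertex}. By additivity, the corner at $s\in P$ acts by
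\begin{equation}\label{eq:PL}
1-h(\varrho_s^R)\circ h(\varrho_s)\,,
\end{equation}
which fixes every class annihilated by $h(\varrho_s)$.

As $\G$ is connected, all $\eta_a$ are thus Calabi--Yau structures if one of them is. Corollary~\ref{cor:cons} then applies at the edges and at the vertices outside $P$. This proves (1) and the ``only if'' part of (2).

Conversely, let $\eta$ satisfy (a) and (b). By (a) it extends to a family $(\eta_a)$ which is invariant up to homotopy. At $v\notin P$, Lemma~\ref{lem:vertex} provides a Calabi--Yau structure $\sigma_v$ with these boundaries. At $s\in P$, condition (b) provides one, after changing its sign if necessary. It remains to choose null-homotopies of the classes $\eta_a+\eta_{\tau a}$, and these exist by invariance.
\end{proof}

\section{From global to local structures}

This section proves Theorem~\ref{thm:B}. The criterion in Theorem~\ref{thm:A} follows by combining it with Proposition~\ref{prop:loc}(2). The final claim of Theorem~\ref{thm:A} is shown in Section~\ref{sec:sharp}.

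\subsection{Surfaces with a marked point}

Choose an external edge $e_0$ and a spanning tree of $\G$. Let $L$ be the set of edges which are neither $e_0$ nor in the tree. At each vertex, call the halfedge pointing along the tree towards $e_0$ \emph{lower}, and the others \emph{upper}. Define
\[\Z=\prod_{x\in P\cup L}\F(x)\,,\qquad j=(j_x)_{x\in P\cup L}\colon\Gamma\to\Z\,.\]

\begin{lemma}\label{lem:section}
The functor $j$ has a section $\kappa$ in $\K$, and the canonical map $h(\Z)\to c(\F)$ is an equivalence.
\end{lemma}

\begin{proof}
We construct compatible admissible functors $\kappa_x\colon\Z\to\F(x)$. For $x\in P\cup L$ take the projection. Then go through the vertices in order of decreasing distance from $e_0$ in the tree. On reaching $v\notin P$, the functors at the edges of its upper halfedges are already defined. Let $\kappa_v$ be their composite with the section from Lemma~\ref{lem:vertex}. For any vertex $v$ with lower halfedge $a$, define the functor at the edge of $a$ to be $\varrho_a\kappa_v$. This yields $\kappa$ with $j\kappa\simeq\id$.

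Build the colimit $c(\F)$ in the same order, starting from $h(\Z)$. Adding a vertex $v\notin P$ is a pushout along the equivalence $h(J)$ of Lemma~\ref{lem:vertex}. Adding the lower edge of a vertex does not change the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
The composite $h(\Z)\simeq c(\F)\to h(\Gamma)\xrightarrow{h(\kappa)}h(\Z)$ is $h(j\kappa)\simeq\id$. So $h(\kappa)\circ\asm$ is an equivalence, and
\[r=(h(\kappa)\circ\asm)^{-1}\circ h(\kappa)\colon h(\Gamma)\to c(\F)\]
is an $S^1$-equivariant retraction of $\asm$. It induces a retraction $r\colon\hrel(B)\to\hloc(\F)$ which preserves boundaries in $h(\N_\partial)$. Moreover,
\begin{equation}\label{eq:same}
h(\kappa)\circ\asm\circ\,r\simeq h(\kappa)\quad\text{as maps under }c(\F)\,.
\end{equation}
Let $\sigma\in\CY^n(B)$. The boundary of $r\sigma$ at $e_0$ is a Calabi--Yau structure. By Proposition~\ref{prop:loc}(1), it suffices to show that $(r\sigma)_s$ is one for each $s\in P$.

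Consider the path in the tree from $s$ to $e_0$. Let $\F^s\subset\F$ be the following subdiagram. It agrees with $\F$ at $s$ and at the edges of the path. At any other vertex of the path, it is the image of $\N_b$ under the section, where $b$ is the upper halfedge on the path. Elsewhere it is zero. By Lemma~\ref{lem:vertex}, the inclusions are admissible and fully faithful. Further, all structure functors along the path, except the one at $s$, are equivalences. We use them to identify all values on the path other than $\V_s$ with $\N$.

The limit of $\F^s$ is then $\V_s$, and its boundary functor is $\varrho_s$. The induced functor $\V_s\to\Gamma$ is $\kappa|_{\V_s}$, which is hence fully faithful. It plays the role of a thimble. By Lemma~\ref{lem:res}, the restriction map
\[\on{res}_s\colon\hrel(B)\to\hrel(\varrho_s)\]
preserves Calabi--Yau structures.

Let $c'$ be the colimit of $h\circ\F^s$ over all cells except $s$. For each edge $e$ of the path, the map $h(\F^s(e))\to c'$ is an equivalence, and $c(\F^s)\simeq h(\V_s)$. So the assembly map of $\F^s$ and the projection to the component at $s$ are both given by
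\[\hloc(\F^s)\xrightarrow{\ \simeq\ }\fib\big(c'\to c(\F^s)\big)\simeq\hrel(\varrho_s)\,.\]
By naturality, $\on{res}_s(\asm\sigma')\simeq\sigma'_s$ for every class $\sigma'$ in $\hloc(\F)$. Together with \eqref{eq:same} this gives
\[(r\sigma)_s\simeq\on{res}_s(\asm r\sigma)\simeq\on{res}_s(\sigma)\,,\]
which is a Calabi--Yau structure.
\end{proof}

\begin{remark}\label{rem:boundary}
Suppose that $\sigma$ is non-degenerate in the sense of \cite{Chr23}. Let $K$ be the cofiber of the component of $\phi_{\partial\sigma}$ at $e_0$. Then $j_{e_0}^\dagger Kj_{e_0}\simeq0$. Unless $\Su$ is the disc with one marked point, there is an edge $e\in L$. The functor $U=j_{e_0}\kappa|_{\F(e)}$ is an equivalence or a direct sum of two equivalences. Hence $U^\dagger KU\simeq0$ forces $K\simeq0$. As $e_0$ was arbitrary, $\sigma$ satisfies Definition~\ref{def:CY}.
\end{remark}

\subsection{Surfaces with all boundary components marked}

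We spell out Lemma~\ref{lem:zigzag} for \eqref{eq:AHE}. The functor $T_\beta$ maps the factor $\N_a$ to $\N_{\tau a}$. By \eqref{eq:local}, $T_\alpha$ maps $\N_a$ into $\N_{a^+}$ if $a^+$ is internal, and to zero otherwise. This also holds at $1$-valent vertices, where $a^+=a$. The cofibers in the lemma thus move along \emph{trajectories}. These are the walks which, on entering a vertex through $a$, leave it through $a^+$.

\begin{proposition}\label{prop:marked}
If every boundary component is marked, then $\asm\colon c(\F)\to h(\Gamma)$ is an equivalence.
\end{proposition}

\begin{proof}
Every trajectory reaches an external edge, so $T_\alpha T_\beta$ is nilpotent. By Lemma~\ref{lem:zigzag}, the components of $i_\A$, $i_\E$ and $i_\Hc=i_\A\alpha^L$ are then finite extensions of composites of $\alpha,\beta,\alpha^L,\beta^L$. These four functors have all iterated adjoints. So in both cases the components are admissible, and $i_\A,i_\E,i_\Hc$ define morphisms to $\Gamma$ in $\K$. Additivity applied to \eqref{eq:id} gives
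\[\id_{h(\Gamma)}\simeq h(j_\A)h(i_\A)+h(j_\E)h(i_\E)-h(j_\Hc)h(i_\Hc)\,.\]
The right side factors through $\asm$. So $\asm$ has a section, in addition to the retraction $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
By Proposition~\ref{prop:marked}, $\asm$ and $r$ are inverse equivalences. Both preserve Calabi--Yau structures.
\end{proof}

\subsection{Surfaces without marked points}

We are now in the left case, $\G$ has no external edges, and $\chi(\Su)<0$. Let $i_x=j_x^L$, and consider the monad $Q_x=j_xi_x$ on $\F(x)$. For a halfedge $a$ joining $v$ to $e$ we have $Q_e\simeq\varrho_aQ_v\varrho_a^L$. Formula \eqref{eq:tr} for $X=\id$ reads
\begin{equation}\label{eq:HH}
\HH(\Gamma)\simeq\colim_x\tr(Q_x)\,,
\end{equation}
and the assembly map is induced by the units $\id\to Q_x$. This holds for any diagram in $\K$ on a locally finite graph.

Let $\pi=\pi_1(\G)$, and let $\tilde\G$ be the universal cover, an infinite tree. Let $\tilde\Gamma$ be the global sections of the pullback of $\F$ to $\tilde\G$. Then $\Gamma$ is the category of $\pi$-orbits of $\tilde\Gamma$ in $\on{LinCat}_R$. The canonical functor $p\colon\tilde\Gamma\to\Gamma$ satisfies $p^Rp\simeq\bigoplus_{g\in\pi}g$. For a lift $\tilde x$ of $x$ we have $i_x\simeq pi_{\tilde x}$. Hence $Q_x$ is a $\pi$-graded monad:
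\[Q_x\simeq\bigoplus_{g\in\pi}Q_{x,g}\,,\qquad Q_{x,g}=j_{\tilde x}i_{g\tilde x}\,.\]
The projector $\pr_x$ onto $Q_{x,1}$ is independent of the lift and natural in $x$.

\begin{lemma}\label{lem:proj}
The map $\asm\colon c(\F)\to\HH(\Gamma)$ has an $S^1$-equivariant retraction $r$ such that the underlying map of $\asm\circ\,r$ is $\colim_x\tr(\pr_x)$.
\end{lemma}

\begin{proof}
The map $c(\F)\to\colim_x\tr(Q_{x,1})$ is obtained from the assembly map of $\tilde\G$ by taking $\pi$-orbits. The latter is the filtered colimit of the assembly maps of the finite subtrees, where the edges leaving a subtree count as external. Each such subtree spans a disc with at least one marked point, so Proposition~\ref{prop:marked} applies to it. Thus $\asm$ identifies $c(\F)$ with the summand cut out by the projector $\colim_x\tr(\pr_x)$.

We next lift this projector to an equivariant map. Let $\mathcal L\simeq\Mod_{R[\pi]}$ be the global sections of the constant diagram $\Mod_R$ on $\G$, with induction functors $i'_x$. Its monads are $R[\pi]\otimes-$. Here \eqref{eq:HH} is the usual identification of $\HH(\mathcal L)$ with the $R$-homology of the free loop space of $|\G|$, on which $S^1$ acts by rotation \cite[\S IV.3]{NS18}. Let $\epsilon\colon\HH(\mathcal L)\to R$ be the augmentation on the component of contractible loops and zero on the other components. It is equivariant, and it is the colimit over $x$ of the maps $R[\pi]\to R$ extracting the coefficient of $1$.

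The dualizable functors $i_x\otimes i'_x\colon\F(x)\to\Gamma\otimes\mathcal L$ induce a dualizable functor $\delta\colon\Gamma\to\Gamma\otimes\mathcal L$. We obtain the equivariant endomorphism
\[\Pi\colon\HH(\Gamma)\xrightarrow{\HH(\delta)}\HH(\Gamma)\otimes\HH(\mathcal L)\xrightarrow{1\otimes\epsilon}\HH(\Gamma)\,.\]
The functor $\delta p$ is the tensor product of $p$ with the free module functor $\Mod_R\to\mathcal L$, and $\pi$ acts on it diagonally. So the map of monads $Q_x\to Q_x\otimes R[\pi]$ induced by $\delta$ is $\id\otimes g$ on $Q_{x,g}$. Extracting the coefficient of $1$ gives $\pr_x$. By functoriality of the trace, the underlying map of $\Pi$ is therefore $\colim_x\tr(\pr_x)$.

It follows that the equivariant map
\[c(\F)\longrightarrow\HH(\Gamma)\longrightarrow\colim\big(\HH(\Gamma)\xrightarrow{\Pi}\HH(\Gamma)\xrightarrow{\Pi}\cdots\big)\]
is an equivalence. Composing the second arrow with its inverse gives $r$.
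\end{proof}

The \emph{core} of $\G$ is the graph obtained by repeatedly deleting $1$-valent vertices together with their edges. The hypothesis $\chi(\Su)<0$ enters through the next lemma.

\begin{lemma}\label{lem:pos}
Let $x$ be a $1$-valent vertex or an edge of the core. Then the unit $\id\to Q_{x,1}$ is an equivalence. For $g\neq1$, at least one of $Q_{x,g}$ and $Q_{x,g^{-1}}$ vanishes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zigzag} for $\tilde\G$, it suffices to prove two statements. First, no trajectory starting at $\tilde x$ returns to $\tilde x$. Second, for $g\neq1$ there are no trajectories both from $\tilde x$ to $g\tilde x$ and from $g\tilde x$ to $\tilde x$.

When a trajectory in a tree runs through an edge, it comes back through that edge only after touring the entire branch behind it. So it comes back if and only if that branch is finite. The branches which a trajectory enters on leaving $\tilde x$ are infinite, and this proves the first statement.

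If $x$ is a $1$-valent vertex, two trajectories as in the second statement would concatenate to one returning to $\tilde x$, which is impossible.

Now let $x$ be an edge of the core, and let $C\subset\tilde\G$ be the preimage of the core. At a vertex of $C$, the infinite branches are exactly those beginning with an edge of $C$. Delete from a trajectory from $\tilde x$ to $g\tilde x$ its excursions into finite branches. What remains is the geodesic, and it leaves each vertex through the next halfedge of $C$ in the cyclic order. If the reversed geodesic has the same property, then all its vertices are $2$-valent in $C$. Its image in the core then leads from $x$ back to $x$ through $2$-valent vertices only, without backtracking. So the core is a circle, contradicting $\chi(\Su)<0$.
\end{proof}

\begin{construction}\label{con:bar}
Let $x$ be as in Lemma~\ref{lem:pos}, and regard $\pr_x$ as a map $Q_x\to\id$. It respects the unit. It also respects the multiplication up to homotopy. Indeed, a summand $Q_{x,g}Q_{x,g'}$ of $Q_xQ_x$ which is mapped to degree $1$ vanishes unless $g=g'=1$.

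Let $X,Y$ be endofunctors of $\F(x)$. A map $\psi\colon Xj_x\to Yj_x$ is adjoint to a map $\psi^\flat\colon X\to YQ_x$. We put
\[\bar\psi=Y\pr_x\circ\,\psi^\flat\colon X\to Y\,.\]
Given $\psi'\colon Yj_x\to Y'j_x$, the map $(\psi'\psi)^\flat$ is the composite $X\to YQ_x\to Y'Q_xQ_x\to Y'Q_x$. So $\psi\mapsto\bar\psi$ preserves identities and composition up to homotopy. In particular, it preserves equivalences.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iii)]
Here $\hrel(B)=\HH(\Gamma)[-1]$ and $\hloc(\F)=c(\F)[-1]$. Let $\sigma\in\CY^n(B)$. We show that $r\sigma\in\CY^n_{\mathrm{loc}}(\F)$, with $r$ from Lemma~\ref{lem:proj}.

For each cell $x$, formula \eqref{eq:tr} gives a map
\[u_x\colon\HH(\Gamma)[-1]\longrightarrow f_{\varrho_x}(Q_x)\simeq\Mor(\nu_{\varrho_x},Q_x)\,.\]
It is natural in the diagram $x\mapsto\tr(Q_x)$. Applying this to the units, we see that $u_x(\asm\sigma')$ is $\phi_{\sigma'_x}$ followed by the unit, for any class $\sigma'$ in $\hloc(\F)$. Applying it to the projectors, we see that $u_x(\asm r\sigma)\simeq\pr_x\circ\,u_x(\sigma)$. Finally, Proposition~\ref{prop:nu} says that $u_x(\sigma)\simeq(j_x\phi_\sigma)^\flat$.

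For $x$ as in Lemma~\ref{lem:pos}, these three facts give
\[\phi_{(r\sigma)_x}\simeq\overline{j_x\phi_\sigma}\,.\]
This is an equivalence by Construction~\ref{con:bar}. That applies to all $x\in P$ and to any edge of the core. At such an edge, Lemma~\ref{lem:mate} shows that the boundaries $\eta_a$ of $r\sigma$ are Calabi--Yau structures. We conclude by Proposition~\ref{prop:loc}(1).
\end{proof}

\section{Examples}

We first prove Theorem~\ref{thm:C}. We then turn to topological Fukaya categories, which also show that the hypotheses in Theorems~\ref{thm:A} and~\ref{thm:B} are needed.

\subsection{Relative Ginzburg algebras of surfaces}

Let $\N_d$ be the limit in $\K$ of the constant diagram $\Mod_R$ over the sphere $S^d$. This is $\on{Fun}(S^d,\Mod_R)$ in the left case and $\on{Ind}\on{Fun}(S^d,\Mod_R^{\mathrm{perf}})$ in the right case. Let $c_d\colon\Mod_R\to\N_d$ be the functor of constant local systems. For $d\geq0$ it is conservative, and it is spherical by \cite{Chr20} and \cite[\S6.3]{Chr23}.

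Over a field, the left case of the following lemma is contained in \cite[Thm.~5.7]{BD19}. The weak right case is \cite[Lem.~6.11]{Chr23}, and the full statement is expected in \cite[\S1.3]{Chr23}.

\begin{lemma}\label{lem:sphere}
For $d\geq-1$, the functor $c_d$ admits a strong $(d+1)$-Calabi--Yau structure.
\end{lemma}

\begin{proof}
For $d=-1$ we have $\N_d=0$, and $\Mod_R$ is $0$-Calabi--Yau. Let $\sigma$ be a structure on $c_d$. We have $\N_{d+1}\simeq\Mod_R\times_{\N_d}\Mod_R$. The diagonal followed by \eqref{eq:glue} is a map $\hrel(c_d)\to h(\N_{d+1})[-1]$. By Theorem~\ref{thm:glue} it sends $\sigma$ to a $(d+1)$-Calabi--Yau structure $\eta$ on $\N_{d+1}$.

This map is natural in the arrow $c_d$. Consider the morphism of arrows from $\id_{\Mod_R}$ to $c_d$ given by $(\id,c_d)$. It induces $c_{d+1}$ on pullbacks. So $h(c_{d+1})\eta$ comes from $\hrel(\id)=0$, and Corollary~\ref{cor:cons} completes the induction.
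\end{proof}

For even $n$, the schober $\F_\G(R)$ has value $\N=\N_{n-1}$ at every edge. At each vertex it is the standard local model of the spherical functor $c_{n-1}$, with its standard functors $\varrho_1,\dots,\varrho_n$, see \cite[\S4.2 and proof of Thm.~6.9]{Chr23}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We compute the monodromy on $\G$ itself. Let $\eta$ be a class in $h(\N)$ with $h(c_{n-1})\eta\simeq0$, as condition (b) requires. In the local model $\varrho_{i+1}\varrho_i^L\simeq\id$ for $i<n$. So $n-1$ of the corners at a vertex act by $-1$. The full loop around the vertex fixes $\eta$ by \eqref{eq:PL}. Hence the last corner maps $\eta$ to $(-1)^{n-1}\eta=-\eta$.

Thus every corner and every crossing changes the sign of $\eta$. All loops consist of an even number of such steps if and only if $\G$ is orientable. So $\eta$ is invariant if and only if $\G$ is orientable or $2\eta\simeq0$.

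If $\G$ is orientable or $2=0$ in $\pi_0R$, then the boundary of the structure from Lemma~\ref{lem:sphere} satisfies (a) and (b), and Theorem~\ref{thm:A} applies.

Conversely, suppose that $\G$ is not orientable and that $B$ has a weak structure. Theorem~\ref{thm:A} yields a weak Calabi--Yau structure $\eta$ on $\N$ with $2\eta\simeq0$. As $\phi_\eta$ is an equivalence, multiplication by $2$ is null on $\id_\N$. Evaluating at the constant local system $R$ and taking a stalk shows that $2=0$ in $\pi_0R$.
\end{proof}

\subsection{Topological Fukaya categories and sharpness}\label{sec:sharp}

Let $R=k$ be a field.

\begin{example}
Let $\F$ be non-singular with stalk $\D(k)$, and suppose that all boundary components are marked. By Lemma~\ref{lem:vertex}, $\hloc(\F)$ is the fiber of a map $\bigoplus_vk\to\bigoplus_{e\text{ internal}}k$. Its homology in degree $0$ consists of the monodromy invariants in $h(\D(k))=k$. By Theorem~\ref{thm:B}(ii), the space $\CY^1(B)$ is therefore the discrete set $k^\times$ if the monodromy acts trivially on $k$, and is empty otherwise. In particular, on such a framed surface the relative $1$-Calabi--Yau structure on the topological Fukaya category, whose existence goes back to \cite{BD19}, is unique up to a scalar.
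\end{example}

The next two examples cover all surfaces excluded in Theorem~\ref{thm:A}, and so complete its proof.

\begin{example}[$M=\emptyset$: the right case, and the disc in the left case]
Let $\F_0$ be a non-singular schober with stalk $\D(k)$. Pull it back to the universal cover and push it forward again, so that $\F(x)=\prod_{\tilde x}\F_0(x)$. The stalk $\prod_\pi\D(k)$ is proper, and its Serre functor is the identity. So it is not $(n-1)$-Calabi--Yau for $n\neq1$.

In the right case, $\Gamma$ is generated by the pointwise compact sections \cite[Rem.~4.15]{Chr23}. These are sections with finite support on the tree $\tilde\G$. If such a section were non-zero, there would be a vertex at which it is non-zero on exactly one halfedge. This is impossible, by Lemma~\ref{lem:vertex}(1) and because $\F_0$ vanishes at $1$-valent vertices. Hence $\Gamma=0$, which is $n$-Calabi--Yau for all $n$. For the disc, $\tilde\G$ is finite, and the same argument applies in the left case.
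\end{example}

\begin{example}[$M=\emptyset$: the annulus in the left case]
Take a $2$-valent vertex with a loop, with all values $\D(k)$ and structure functors $\id$ and $[1]$. Then $\Gamma\simeq\D(k[t^{\pm1}])$ with $|t|=1$. This is a full subcategory of $\D(k[t])\simeq\on{Fun}(S^2,\D(k))$, and the inclusion has a left adjoint. By Lemmas~\ref{lem:sphere} and~\ref{lem:res}, $\Gamma$ is $2$-Calabi--Yau. The stalk $\D(k)$ is not $1$-Calabi--Yau.
\end{example}

Finally, the retraction in Theorem~\ref{thm:B}(i) need not be an equivalence.

\begin{example}\label{ex:nonlocal}
Let $k=\mathbb Q$, and let $\Su$ be the annulus with one marked point. It is spanned by a $3$-valent vertex $v$ with a loop and an external edge. Let $\F(v)=\on{Fun}(\Delta^1,\D(k))$. Assign to the two halves of the loop the target and the $(-d)$-fold shift of the source, for an even $d$. The limit in $\on{LinCat}_k$ is $\D(k[t])$ with $|t|=d$, and $B$ is the cofiber of $t$. As in the first example, $\CY^1_{\mathrm{loc}}(\F)$ is the discrete set $k^\times$, and a local structure is determined by its boundary.

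In the left case take $d=2$. The Hochschild and negative cyclic homology of $k[t]$ contain the non-zero classes $\mathrm d(t^m)$ in degrees $2m+1$ for $m\geq1$. So $\CY^1(B)$ has non-trivial higher homotopy groups.

In the right case take $d=0$. Then $\Gamma$ is generated by the finite dimensional $k[t]$-modules. Those on which $t$ is invertible generate a non-zero direct factor which is annihilated by $B$. Rescaling a structure on this factor gives different structures with the same boundary.
\end{example}

\end{document}
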